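\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\Dl}{\mathrm{Dl}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\par\nobreak\smallskip}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\otp}{otp}

\title{The genericity game for uniform partial orders:\\ A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}\quad
Shelah, Laflamme and Hart \cite{SLH} showed that, under $\Dl_\lambda$, the
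second player has a winning strategy in the genericity game on any
$\lambda^+$-uniform partial order. We give a shorter, self-contained proof.
In the original argument the second player maintains commitments, ordered
modulo the club filter, which must be shown to survive every move and every
limit. Here she follows two greedy rules and skips any step that cannot be
carried out. Each requirement is checked afterwards, by one induction along
one elementary submodel. The theorem is stated in \S1. It is proved for
$\lambda=\aleph_0$ in \S2, and for uncountable $\lambda$ in \S\S3--5.

\head{Contents}

\noindent\S1. Uniform partial orders.

We recall the framework and reduce the theorem to Proposition \ref{key}.
\smallskip

\noindent\S2. An illustrative case.

We treat $\lambda=\aleph_0$, where no guessing is needed. Later sections do
not use this one.
\smallskip

\noindent\S3. Promises.

We state two lemmas and give the strategy for uncountable $\lambda$.
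\smallskip

\noindent\S4. Proofs.

We prove the two lemmas.
\smallskip

\noindent\S5. Proof of Proposition \ref{key}.

We check that the strategy wins.

\head{Notation}

We fix an infinite regular cardinal $\lambda=\lambda^{<\lambda}$.
\emph{Small} means of size less than $\lambda$, and \emph{bound} means upper
bound. Increasing sequences may repeat terms. A \emph{chain} is a nonempty
increasing sequence of length less than $\lambda$.

\head{Acknowledgement of sources}

The framework and the theorem are from \cite{SLH}, which builds on
\cite{III,IV}. So is the central idea of guessing collapsed approximations
and extending them coherently in advance. Example \ref{ex} is a variant of
\cite[Example 1.5]{SLH}, and Lemmas \ref{bound} and \ref{guess} correspond to
parts of Claim 5.2 and Lemma 3.2 there. The argument of \S2 is the familiar
one for omitting types in $\aleph_1$; compare \cite{Hodges,Keisler}.
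Induction along an elementary submodel is borrowed from the theory of proper
forcing. Our contribution is the strategy of \S3 and its verification in
\S5.

We know of no earlier proof of the theorem other than the one in \cite{SLH}.
The principle is reviewed in the appendices of \cite{326,405}, and a related
forcing axiom is derived from diamond together with a square principle in
\cite{LR}. No result of these works is assumed below.

\section{Uniform partial orders}

\begin{defn}
Let $\Pp$ be a partially ordered set of pairs $p=(c,u)$, where $c<\lambda$
and $u=\dom p$ is a small subset of $\lambda^+$. Call $\Pp$ \emph{standard
$\lambda^+$-uniform} if the following hold for all $p,q,r\in\Pp$ and
$\xi<\lambda^+$.
\begin{enumerate}
\item[(1)] $p\le q$ implies $\dom p\sub\dom q$.
\item[(2)] If $r$ bounds $p$ and $q$, then so does some $r'\le r$ with domain
$\dom p\cup\dom q$.
\item[(3)] Each chain has a supremum, whose domain is the union of the
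domains of its terms.
\item[(4)] Among the elements $\le p$ with domain $\dom p\cap\xi$ there is a
unique maximal one, $p\res\xi$.
\item[(5)] If $\xi$ is a limit, then $p\res\xi=\sup_{\eta<\xi}p\res\eta$.
\item[(6)] The map $p\mapsto p\res\xi$ preserves suprema of chains.
\item[(7)] If $p=(c,u)$ and $h:u\to\lambda^+$ is an order embedding, then
$hp:=(c,h[u])$ is in $\Pp$, and $q\le p$ implies $hq\le hp$.
\item[(8)] If $p\res\xi\le q$ and $\dom p\cap\dom q=\dom p\cap\xi$, then $p$
and $q$ are compatible, that is, they have a bound.
\end{enumerate}
\end{defn}

A general $\lambda^+$-uniform order is an isomorphic copy of a standard one,
so we fix a standard $\Pp$. For $w\sub\lambda^+$ put
$\Pp_w=\{p\in\Pp:\dom p\sub w\}$. Then $|\Pp_\xi|\le\lambda$ for
$\xi<\lambda^+$.

We use the following consequences freely. By (2), a bound for finitely many
members of $\Pp_w$ can be lowered to a bound in $\Pp_w$. By (2) and (4),
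$p\res\xi$ is the largest member of $\Pp_\xi$ below $p$. By (7), an order
isomorphism $w\to w'$ induces an isomorphism $\Pp_w\to\Pp_{w'}$, which
therefore respects restrictions and suprema of chains. By (5), if $Z$ is
small and nonempty and $\dom p\sub\sup Z$, then $p=\sup_{\xi\in Z}p\res\xi$.
Finally, (8) applies whenever $p\res\xi\le q\in\Pp_\xi$.

\begin{defn}
Let $\zeta<\lambda^+$. A \emph{generic ideal} of $\Pp_\zeta$ is a downward
closed $G\sub\Pp_\zeta$ such that each small subset of $G$ has a bound in
$G$, and each member of $\Pp_\zeta\setminus G$ is incompatible with a member
of $G$. Write $\Pp/G$ for the set of $p\in\Pp$ compatible with all members
of $G$, and $\Pp_w/G$ for $\Pp_w\cap\Pp/G$. In particular
$\Pp/\emptyset=\Pp$.
\end{defn}

For a generic ideal $G$ of $\Pp_\zeta$,
\[ p\in\Pp/G\iff p\res\zeta\in G. \]
From left to right this is the last clause of genericity. Conversely, given
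$s\in G$, apply (8) to $p$ and a bound in $G$ for $s$ and $p\res\zeta$. It
follows that $\Pp_\zeta/G=G$ and, by (6), that $\Pp/G$ is closed under
suprema of chains. Clearly $\Pp/G$ is closed downward and shrinks as $G$
grows.

\begin{lemma}\label{limit}
Let $0<\gamma<\lambda^+$, and let $G_\beta$ be a generic ideal of
$\Pp_{\zeta_\beta}$ for $\beta<\gamma$, with both sequences increasing. Put
$\zeta_{<\gamma}=\sup_{\beta<\gamma}\zeta_\beta$. Then
$G_{<\gamma}:=\bigcap_{\beta<\gamma}\Pp_{\zeta_{<\gamma}}/G_\beta$ is the
least generic ideal of $\Pp_{\zeta_{<\gamma}}$ including every $G_\beta$.
\end{lemma}

\begin{proof}
Only directedness and minimality need an argument. Given a small
$X\sub G_{<\gamma}$, take a small nonempty $B\sub\gamma$ such that
$p=\sup_{\beta\in B}p\res\zeta_\beta$ for all $p\in X$. For $\beta\in B$
choose recursively $q_\beta\in G_\beta$ above the earlier choices and above
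$p\res\zeta_\beta$ for all $p\in X$. Then $\sup_{\beta\in B}q_\beta$ lies in
$G_{<\gamma}$ and bounds $X$. The formula for $p$ also gives minimality.
\end{proof}

We set $G_{<0}=\emptyset$ and $\zeta_{<0}=0$. In the next two definitions,
either $G$ is a generic ideal of $\Pp_\zeta$, or $G=\emptyset$ and $\zeta=0$.

\begin{defn}
A \emph{density system over $G$} assigns to all small $u\sub w\sub\lambda^+$
a set $D(u,w)\sub\Pp_w/G$, closed upward in $\Pp_w/G$, subject to two
conditions.
\begin{itemize}
\item \emph{Density.} Each member of $\Pp_w/G$ lies below a member of
$D(u,w)$.
\item \emph{Uniformity.} If $h:w\to w'$ is an order isomorphism and
$w\cap\zeta=w'\cap\zeta$, then $h$ carries $D(u,w)$ onto $D(h[u],w')$.
\end{itemize}
A generic ideal of $\Pp_\eta$ \emph{meets} $D$ if, for each small
$u\sub\eta$, it intersects $D(u,w)$ for some small $w$ with
$u\sub w\sub\eta$.
\end{defn}

\begin{defn}
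Call $G$ \emph{good} if it has the following properties.
\begin{enumerate}
\item[(G1)] If $p,q\in\Pp/G$ and $p\res\xi\le q\in\Pp_\xi$, then $p$ and $q$
have a bound in $\Pp/G$.
\item[(G2)] If $\eta\ge\zeta$, $p\in\Pp_\eta/G$ and $q\in\Pp_\eta$, then some
$r\ge p$ in $\Pp_\eta/G$ \emph{decides} $q$: either $r\ge q$ or $r$ is
incompatible with $q$.
\end{enumerate}
\end{defn}

The empty set is good, by (8) and (2).

\begin{example}\label{ex}
There is a family of at most $\lambda$ density systems over $\emptyset$ such
that every generic ideal meeting all of them is good.

\head{Construction}

Fix $a,b\in\Pp_\lambda$. Given small $u\sub w$, choose $\zeta<\lambda^+$
with $w\sub\zeta$ and an order embedding $k:\lambda\to\lambda^+$ with
$\ran k\cap\zeta=u$. Put $s\in\Pp_w$ into $D_{a,b}(u,w)$ if
\[
\{ka,kb,s\}\text{ has no bound,\quad or\quad}
ka,kb\text{ have a bound $r$ with }r\res\zeta\le s.
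\]
Only bounds in $\Pp_{w\cup\ran k}$ matter here, and $w\cup\ran k$ consists of
$w$ followed by a copy of $\lambda$. So by (7) the definition is uniform and
independent of $\zeta$ and $k$. Upward closure is clear. For density, let
$s\in\Pp_w$. Either the first alternative holds, or $\{ka,kb,s\}$ has a bound
$r\in\Pp_{w\cup\ran k}$, and then $s\le r\res\zeta\in D_{a,b}(u,w)$.

\head{Application}

Let $G$ be a generic ideal of $\Pp_\zeta$ meeting every $D_{a,b}$. Any
$p,q\in\Pp$ can be written as $ka,kb$, where $\ran k\cap\zeta$ is the small
set $u=(\dom p\cup\dom q)\cap\zeta$. Taking $s\in G\cap D_{a,b}(u,w)$ with
$w\sub\zeta$, we see that
\begin{equation}\label{dich}
p,q\text{ have a bound in }\Pp/G,\text{ or }
\{p,q,s\}\text{ has no bound for some }s\in G.
\end{equation}

For (G1) we exclude the second alternative. Let $s\in G$; we may assume
$s\ge p\res\zeta,q\res\zeta$. If $\xi\le\zeta$, then $q\le s$, and (8) gives
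a bound for $p$ and $s$. If $\xi>\zeta$, then (8) gives first a bound
$q'\in\Pp_\xi$ for $q$ and $s$, and then a bound for $p$ and $q'$.

For (G2), the first alternative of \eqref{dich} gives $r\ge p,q$ in
$\Pp_\eta/G$. In the second we may assume $s\ge p\res\zeta$. Then (G1) gives
$r\ge p,s$ in $\Pp_\eta/G$, and $r$ is incompatible with $q$. \qed
\end{example}

\begin{defn}
The \emph{genericity game} has moves $\beta<\lambda^+$. At move $\beta$,
player I names some $g_\beta\in\Pp/G_{<\beta}$ and at most $\lambda$ density
systems $D^\beta_i$ over $G_{<\beta}$. Player II answers with an ordinal
$\zeta_\beta\in[\zeta_{<\beta},\lambda^+)$ and a generic ideal
$G_\beta\supseteq G_{<\beta}$ of $\Pp_{\zeta_\beta}$. She wins if she answers
every move, and each $G_\beta$ contains $g_\beta$ and meets all $D^\alpha_i$
with $\alpha\le\beta$.
\end{defn}

\begin{defn}
For uncountable $\lambda$, the principle $\Dl_\lambda$ says that there are
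small families $\mathcal A_\delta\sub\mathcal P(\delta)$, $\delta<\lambda$,
such that each $A\sub\lambda$ satisfies $A\cap\delta\in\mathcal A_\delta$ for
stationarily many $\delta$. As in \cite{SLH}, $\Dl_{\aleph_0}$ counts as
true.
\end{defn}

Each bounded subset of $\lambda$ then lies in some $\mathcal A_\delta$, so
our standing assumption $\lambda^{<\lambda}=\lambda$ costs nothing.

\begin{theorem}[{\cite[Theorem 1.9]{SLH}}]\label{main}
If $\Dl_\lambda$ holds, then player II has a winning strategy in the
genericity game.
\end{theorem}

We add the systems of Example \ref{ex} to those named at move $0$. We also
pad each list with the trivial system $D(u,w)=\Pp_w/G_{<\beta}$, so that $i$
ranges over $\lambda$. Unspecified choices are made by a fixed
well-ordering.

As long as $G_{<\beta}$ is good, player II answers as follows. She takes
$\zeta_\beta>\zeta_{<\beta}$ with $g_\beta\in\Pp_{\zeta_\beta}$ and lists
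$\Pp_{\zeta_\beta}$ as $(s_\delta)_{\delta<\lambda}$. She then builds an
increasing sequence $(p^\beta_\delta)_{\delta<\lambda}$ in
$\Pp_{\zeta_\beta}/G_{<\beta}$, starting with $g_\beta$ and taking suprema
at limits. At step $\delta$ she may first enlarge $p^\beta_\delta$ within
$\Pp_{\zeta_\beta}/G_{<\beta}$ in any way; this is her \emph{free choice at
$\delta$}. Using (G2), she enlarges the result to an element
$p^\beta_{\delta+1}$ deciding $s_\delta$.

The downward closure $G_\beta$ of this sequence is a generic ideal of
$\Pp_{\zeta_\beta}$ containing $g_\beta$. It includes $G_{<\beta}$, since
each member of $G_{<\beta}$ is decided and is compatible with every term.

\begin{prop}\label{key}
Under $\Dl_\lambda$ there is a rule for the free choices with the following
property. If $0<\gamma<\lambda^+$, and for all $\beta<\gamma$ the set
$G_{<\beta}$ is good and $G_\beta$ is built by the rule, then $G_{<\gamma}$
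meets every $D^\alpha_i$ with $\alpha<\gamma$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Let player II use this rule. By induction and Example \ref{ex}, every
$G_{<\gamma}$ is good, so she can always answer. The case $\gamma=\beta+1$
of the proposition shows that she wins.
\end{proof}

\section{An illustrative case}

We prove Proposition \ref{key} for $\lambda=\aleph_0$.

At move $\beta$, list the countably many quadruples $(D,u,w,p)$ in which $D$
has been named by now, $u\sub w\sub\zeta_\beta+\omega$ are finite, and
$p\in\Pp_w$. Let each occur infinitely often. The free choice at $n$
concerns the $n$th quadruple. If there are a finite $v$ with
$w\sub v\sub w\cup\zeta_\beta$ and an $r\ge p,p^\beta_n$ in
$D(u,v)\cap\Pp/G_{<\beta}$, enlarge $p^\beta_n$ to $r\res\zeta_\beta$ for one
such $r$.

Fix $D=D^\alpha_i$. We show by induction on $\beta\in[\alpha,\gamma]$:
\begin{quote}
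$(*)_\beta$\quad For finite $u\sub w$ and $p\in\Pp_w/G_{<\beta}$, there are a
finite $v$ with $w\sub v\sub w\cup\zeta_{<\beta}$ and an $r\ge p$ in
$D(u,v)\cap\Pp/G_{<\beta}$.
\end{quote}
This suffices: for finite $u\sub\zeta_{<\gamma}$, apply $(*)_\gamma$ to any
$p\in G_{<\gamma}$ and $w=u\cup\dom p$.

The case $\beta=\alpha$ is density. At a limit $\beta>\alpha$, take
$\nu\in[\alpha,\beta)$ with $w\cap\zeta_{<\beta}\sub\zeta_\nu$. The $v$ and
$r$ given by $(*)_{\nu+1}$ work, since
$r\res\zeta_{<\beta}=r\res\zeta_\nu\in G_\nu$.

To pass from $\beta$ to $\beta+1$, let $p\in\Pp_w/G_\beta$. By uniformity we
may slide $w\setminus\zeta_\beta$ down, fixing $\zeta_\beta$ pointwise, and
so assume $w\sub\zeta_\beta+\omega$. Then $(D,u,w,p)$ is considered at some
$n$ with $p\res\zeta_\beta\le p^\beta_n$. By (G1), $p$ and $p^\beta_n$ have a
bound in $\Pp_{w'}/G_{<\beta}$, where $w'=w\cup\dom p^\beta_n$. Applying
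$(*)_\beta$ to this bound shows that the rule finds some $v$ and $r$. It puts
$r\res\zeta_\beta$ into $G_\beta$, so $r\in\Pp/G_\beta$, as required. \qed

\section{Promises}

From now on $\lambda$ is uncountable.

\head{General overview}

A small set can now be cofinal in $\zeta_{<\gamma}$, so a member of $D(u,w)$
may have to enter $G_{<\gamma}$ piece by piece, over many moves. Player II
therefore guesses the collapse $p$ of a future approximation, chooses a
suitable $r\ge p$, and promises to follow $r$ for as long as the guess looks
right.

In \cite{SLH} such decisions form labelled trees, one for each
$\delta<\lambda$. Stationary sets are attached to each generic ideal, and
the relation ``$G$ meets the commitment'' is shown to be preserved under
extensions, limits of ideals and limits of commitments. We need none of
this apparatus. Promises are collected in sets, which are combined by plain
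union and need not be consistent. To verify a requirement we look at a
single $\delta$, at which the relevant promises turn out to have been made
one after another.

\begin{defn}
A \emph{promise} is a triple $(\eps,p,r)$ with $\eps<\lambda$ and
$p,r\in\Pp_\eps$. For a set $L$ of promises, $\eps<\lambda$ and
$p\in\Pp_\eps$, the set of \emph{demands} of $L$ at $(\eps,p)$ is
\[
L(\eps,p)=\{p\}\cup\{r'\res\xi:\ (\eps',p',r')\in L,\
\xi\le\min(\eps,\eps'),\ p'\res\xi=p\res\xi\}.
\]
A \emph{ledger} is a small well-ordered set of promises such that, for each
member $(\eps,p,r)$, the element $r$ bounds the demands at $(\eps,p)$ of the
set of earlier members.
\end{defn}

Directly from the definition, for $\eta\le\eps$ we have
\begin{equation}\label{restr}
L(\eta,p\res\eta)=\{q\res\eta:q\in L(\eps,p)\}.
\end{equation}

\begin{lemma}\label{bound}
Let $G$ be good, $L$ a ledger, $\eps<\lambda$, $p\in\Pp_\eps$, and
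$\pi:\eps\to w\sub\lambda^+$ an order isomorphism. If
$\pi L(\eps,p)\sub\Pp/G$, then $\pi L(\eps,p)$ has a bound in $\Pp_w/G$.
\end{lemma}

For each $\xi<\lambda^+$ fix an injection $e_\xi:\xi\to\lambda$, and for
$\delta<\lambda$ put
\[ W_\delta(\xi)=\{\eta<\xi:e_\xi(\eta)<\delta\}. \]

\begin{lemma}\label{guess}
Assume $\Dl_\lambda$. There are small sets $\Gamma_\delta$,
$\delta<\lambda$, of triples $(\eps,p,\bar u)$ with $\bar u\sub\eps<\lambda$
and $p\in\Pp_\eps$, having the following property. Let $\zeta<\lambda^+$,
let $u\sub\zeta$ be small, and let $(p_j)_{j<\lambda}$ be continuous and
increasing in $\Pp_\zeta$. Then for stationarily many $\delta$ there are
$(\eps,p,\bar u)\in\Gamma_\delta$ and an order isomorphism
$\pi:\eps\to W_\delta(\zeta)$ with $\pi p=p_\delta$ and $\pi[\bar u]=u$.
\end{lemma}

Both lemmas are proved in \S4.

\head{The strategy}

At step $\delta$ of move $\beta$, player II records a small set
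$L_{\beta,\delta}$ of promises and then makes her free choice. Let $h$ be the
order isomorphism from $\lambda$ onto
$W_\delta(\zeta_\beta)\cup[\zeta_\beta,\zeta_\beta+\lambda)$.

\begin{description}
\item[Rule 1 (making promises).]
Start with $L=\bigcup\{L_{\nu,\delta}:\nu\in W_\delta(\beta)\}$. Go through
the pairs $((\eps,p,\bar u),i)\in\Gamma_\delta\times\delta$ in a well-ordered
sequence, taking unions at limits. If the current $L(\eps,p)$ has a bound
$r\in\Pp_\eps$ with
\[ hr\in D^\beta_i(h[\bar u],h[\eps]), \]
add $(\eps,p,r)$ to $L$ for one such $r$. Otherwise add nothing. The final
set is $L_{\beta,\delta}$.

\item[Rule 2 (keeping promises).]
If $\dom p^\beta_\delta\sub W_\delta(\zeta_\beta)$ and the set
\[ hL_{\beta,\delta}\bigl(\otp W_\delta(\zeta_\beta),\,
h^{-1}p^\beta_\delta\bigr) \]
has a bound in $\Pp_{\zeta_\beta}/G_{<\beta}$, enlarge $p^\beta_\delta$ to
such a bound. (The set contains $p^\beta_\delta$.) Otherwise leave
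$p^\beta_\delta$ as it is.
\end{description}

\section{Proofs}

\begin{proof}[Proof of Lemma \ref{bound}]
Let $Q=\{q\in\Pp_\eps:\pi q\in\Pp/G\}$. This set is closed downward and under
suprema of chains. For $\xi\le\eps$, consider the sequence that begins with
$p\res\xi$ and continues, in the order of the ledger, with
\[
r'\res\xi\qquad\text{for those }(\eps',p',r')\in L\text{ with }
\xi\le\eps'\text{ and }p'\res\xi=p\res\xi .
\]
Its terms lie in $Q$, and it is a chain because $L$ is a ledger. Let
$b_\xi\in Q\cap\Pp_\xi$ be its supremum. Every member of $L(\eps,p)$ lies
below some $b_\xi$. If $\xi\le\eta\le\eps$, each term of the chain for $\eta$
restricts to a term of the chain for $\xi$. Hence $b_\eta\res\xi\le b_\xi$,
by (6).

We now choose an increasing sequence of elements $c_\xi\ge b_\xi$ in
$Q\cap\Pp_\xi$, for $\xi\le\eps$. Let $c_0=b_0$. Since
$b_{\xi+1}\res\xi\le c_\xi$, property (G1), transported by $\pi$, gives a
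bound $c_{\xi+1}\in Q\cap\Pp_{\xi+1}$ for $b_{\xi+1}$ and $c_\xi$. At a limit
$\eta$ let $c_\eta=\sup_{\xi<\eta}c_\xi$, which is above
$\sup_{\xi<\eta}b_\eta\res\xi=b_\eta$. Then $\pi c_\eps$ is the required
bound.
\end{proof}

\begin{proof}[Proof of Lemma \ref{guess}]
A bijection $4\times\lambda\times\lambda\to\lambda$ maps
$4\times\delta\times\delta$ onto $\delta$ for club many $\delta$. So
$\Dl_\lambda$ gives small families $\mathcal R_\delta$ such that, for every
quadruple of binary relations on $\lambda$, its restriction to $\delta$ lies
in $\mathcal R_\delta$ for stationarily many $\delta$.

Given $\zeta$, $u$ and $p_j=(c_j,v_j)$, write $e=e_\zeta$ and form the
relations
\begin{gather*}
\{(e(\xi),e(\eta)):\xi\le\eta<\zeta\},\qquad \{0\}\times e[u],\\
\{(j,c_j):j<\lambda\},\qquad \{(j,e(\xi)):j<\lambda,\ \xi\in v_j\}.
\end{gather*}
For club many limit $\delta$ we have $e[u]\sub\delta$ and
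$\{c_j\}\cup e[v_j]\sub\delta$ for all $j<\delta$. For such $\delta$, both
$u$ and $\dom p_\delta$ are subsets of $W_\delta(\zeta)$. Let
$\pi:\eps\to W_\delta(\zeta)$ be the increasing enumeration, and restrict the
four relations to $\delta$. The first determines $\eps$ and $e\circ\pi$. The
second then determines $\pi^{-1}[u]$. The last two determine $\pi^{-1}p_j$
for $j<\delta$, and hence their supremum $\pi^{-1}p_\delta$.

Thus $(\eps,\pi^{-1}p_\delta,\pi^{-1}[u])$ is decoded from the restricted
quadruple by a recipe independent of $\zeta$, $u$ and $(p_j)$. Let
$\Gamma_\delta$ consist of the triples so decoded from members of
$\mathcal R_\delta$.
\end{proof}

\section{Proof of Proposition \ref{key}}

Suppose that the moves before $\gamma$ have been answered by Rules 1 and 2,
with each $G_{<\beta}$, $\beta<\gamma$, good. Write $G=G_{<\gamma}$ and
$\zeta=\zeta_{<\gamma}$. Fix $\alpha<\gamma$, $i<\lambda$ and a small
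$u\sub\zeta$. We seek a small $w$ with $u\sub w\sub\zeta$ and
$G\cap D^\alpha_i(u,w)\ne\emptyset$.

\head{Choice of $\delta$}

Since $|G|\le\lambda$, there is a continuous increasing sequence
$(p_j)_{j<\lambda}$ cofinal in $G$. Let $\chi$ be a large regular cardinal.
Club many $\delta<\lambda$ have the form $M\cap\lambda$ for a small
$M\prec H(\chi)$ containing $\lambda$, $\Pp$, $\alpha$, $i$,
$(e_\xi)_{\xi<\lambda^+}$, $(p_j)_{j<\lambda}$ and the whole construction
before move $\gamma$. By Lemma \ref{guess} we can fix such $\delta$ and $M$,
a triple $(\eps,p,\bar u)\in\Gamma_\delta$ and an order isomorphism $\pi$
with
\[
\pi:\eps\to w:=W_\delta(\zeta),\qquad \pi p=p_\delta,\qquad\pi[\bar u]=u .
\]
Let $B=M\cap\gamma$. Then $0,\alpha\in B$ and $i<\delta$.

By elementarity, $W_\delta(\xi)=M\cap\xi$ for every $\xi\in M\cap\lambda^+$;
in particular $w=M\cap\zeta$. For $\beta\in B$, the sequences
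$(p^\beta_j)_j$ and $(p_j\res\zeta_\beta)_j$ are continuous and cofinal in
$G_\beta$. So they agree on a club belonging to $M$, and hence at $\delta$.
Thus for $\beta\in B$,
\begin{equation}\label{cohere}
W_\delta(\beta)=B\cap\beta,\qquad W_\delta(\zeta_\beta)=w\cap\zeta_\beta,
\qquad p^\beta_\delta=p_\delta\res\zeta_\beta .
\end{equation}
Moreover, for $0<\beta\in B\cup\{\gamma\}$ and $q\in\Pp_w$,
\begin{equation}\label{cont}
q\in\Pp/G_\nu\text{ for cofinally many }\nu\in B\cap\beta
\quad\Longrightarrow\quad q\in\Pp/G_{<\beta}.
\end{equation}
Indeed, for each $\xi\in w\cap\zeta_{<\beta}$ the least $\nu$ with
$\xi<\zeta_\nu$ lies in $B\cap\beta$. So $q\res\zeta_{<\beta}$ is the
supremum of a chain of elements $q\res\zeta_\nu\in G_\nu\sub G_{<\beta}$.

For $\beta\in B$ write $L_\beta=L_{\beta,\delta}$, and let $h_\beta$ be the
map $h$ used at step $\delta$ of move $\beta$. By \eqref{cohere}, Rule 1
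builds $L_\beta$ starting from $\bigcup_{\nu\in B\cap\beta}L_\nu$. So these
sets increase, and they arise from a single process in which promises are
added one at a time, each bounding the current demands. Ordered by time of
first entry, \emph{each $L_\beta$, and each set formed on the way to it, is a
ledger}.

Also by \eqref{cohere}, $h_\beta$ and $\pi$ agree on
$\otp(w\cap\zeta_\beta)$, and both send the rest of $\eps$ to ordinals
$\ge\zeta_\beta$. Hence
\begin{equation}\label{agree}
(h_\beta q)\res\zeta_\beta=(\pi q)\res\zeta_\beta\qquad(q\in\Pp_\eps).
\end{equation}

\head{The promises are kept}

For $\beta\in B$ put $X_\beta=\pi L_\beta(\eps,p)\sub\Pp_w$. These sets
increase with $\beta$.

\begin{claim}\label{kept}
$X_\beta\sub\Pp/G_\beta$ for every $\beta\in B$.
\end{claim}

\begin{proof}
We use induction on $\beta\in B$. First we show that each $q\in X_\beta$ lies
in $\Pp/G_{<\beta}$. This is clear for $q=p_\delta\in G$. If $q\in X_\nu$ for
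some $\nu\in B\cap\beta$, it follows from the induction hypothesis and
\eqref{cont}. Otherwise $q=\pi(r\res\xi)$, where $r$ comes from a promise
made at move $\beta$. Rule 1 placed $h_\beta r$ in a value of a density
system over $G_{<\beta}$. So $h_\beta(r\res\xi)\in\Pp/G_{<\beta}$, and
\eqref{agree} gives $q\in\Pp/G_{<\beta}$.

By Lemma \ref{bound}, $X_\beta$ therefore has a bound $c\in\Pp_w/G_{<\beta}$.
By \eqref{cohere} and \eqref{restr}, the set examined by Rule 2 at step
$\delta$ of move $\beta$ is exactly $\{q\res\zeta_\beta:q\in X_\beta\}$. It
has the bound $c\res\zeta_\beta\in\Pp_{\zeta_\beta}/G_{<\beta}$, so Rule 2
puts all of it into $G_\beta$. This says that $X_\beta\sub\Pp/G_\beta$.
\end{proof}

\head{The right promise is made}

Consider the moment, at step $\delta$ of move $\alpha$, when Rule 1 reaches
the pair $((\eps,p,\bar u),i)$. Let $L$ be the current ledger. Then
$\pi L(\eps,p)\sub X_\alpha\sub\Pp/G_{<\alpha}$. By Lemma \ref{bound} and
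density, $\pi L(\eps,p)$ has a bound in $D^\alpha_i(u,w)$. Since
$h_\alpha[\eps]\cap\zeta_\alpha=w\cap\zeta_\alpha$, uniformity gives
\[
\pi r\in D^\alpha_i(u,w)\iff
h_\alpha r\in D^\alpha_i(h_\alpha[\bar u],h_\alpha[\eps])
\qquad(r\in\Pp_\eps).
\]
So Rule 1 does add a promise $(\eps,p,r)$, and $\pi r\in D^\alpha_i(u,w)$.

Now $\pi r\in X_\beta$ for every $\beta\ge\alpha$ in $B$. By Claim
\ref{kept} and \eqref{cont}, $\pi r\in\Pp_w/G\sub G$. Thus $G$ intersects
$D^\alpha_i(u,w)$. This proves Proposition \ref{key}, and with it Theorem
\ref{main}. \qed

\end{document}
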